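\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Block trades and higher rank gaps in differential posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stanley and Zanello asked whether every iterated difference $\Delta^t p_n$ of the rank function of an $r$-differential poset is eventually positive. We show that the answer is no for every $r$: there is an $r$-differential poset in which, for each $t \geq r+2r^{1/3}$, we have $\Delta^t p_n<0$ for all large even $n$. This range of $t$ is asymptotically best possible. For large $r$ we also find the exact threshold for the uniform version of the question, which is $t=r$. Our main tool is a realization theorem showing that rank functions close to the Fibonacci recurrence can be prescribed almost arbitrarily.
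\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Stanley \cite{Stanley1988} introduced differential posets in order to isolate the commutation relation behind much of the combinatorics of Young's lattice $Y$. Let $P$ be a graded poset with a least element $\hat{0}$ and finite ranks $P_0,P_1,\ldots$, and define linear operators on the vector space $\Q P$ with basis $P$ by
\[
Ux=\sum_{x \lessdot y} y, \qquad Dx=\sum_{w \lessdot x} w .
\]
For a positive integer $r$, the poset $P$ is \textit{$r$-differential} if
\begin{equation} \label{eq:DU-UD}
DU-UD=rI.
\end{equation}
Concretely, an element with $d$ lower covers has $d+r$ upper covers, and two distinct elements have as many common upper covers as common lower covers.

\begin{ex} \label{ex:basic}
Young's lattice is $1$-differential. The product of an $r$-differential poset and an $s$-differential poset is $(r+s)$-differential \cite{Stanley1988}, so $Y^r$ is $r$-differential.

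Any poset which is $r$-differential up to rank $n-1$ can be extended to rank $n$ by Wagner's \textit{reflection} \cite[Proposition 6.1]{Stanley1988}. For each $w \in P_{n-2}$, adjoin an element $w^*$ whose lower covers are the upper covers of $w$. For each $y \in P_{n-1}$, adjoin $r$ further elements which cover only $y$; we call these \textit{leaves}. Repeated reflection of a single point gives the Fibonacci lattice $Z(r)$.
\end{ex}

A central problem is to understand which sequences occur as the \textit{rank function} $p_n=|P_n|$. Throughout we set $p_n=0$ for $n<0$ and write $F_P(q)=\sum_n p_nq^n$.

Part of the work on this problem concerns the size of $p_n$. Byrnes \cite{Byrnes2012} proved that $p_n \leq |Z(r)_n|$. Stanley and Zanello \cite{SZ2012} proved that $p_n \gg n^a e^{2\sqrt{rn}}$ for a constant $a$, to be compared with
\begin{equation} \label{eq:HR}
|(Y^r)_n| \sim C n^{b} e^{\pi\sqrt{2rn/3}},
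\end{equation}
where $C$ and $b$ depend on $r$ (see \cite[Section 3]{SZ2012}). Stanley's suggestion that $Y^r$ minimizes every $p_n$ was recently disproved, for $r \geq 3$ and $n=4$, by Dai, Deng, Shi, Wu, and Yang \cite{Dai2026a}.

The other part concerns the \textit{rank gaps} $\Delta p_n=p_n-p_{n-1}$. Stanley \cite{Stanley1988} showed that they are nonnegative. Miller \cite{Miller2013} showed that they are positive for $n \geq 2$, and Gaetz and Venkataramana \cite{GV2020} improved this to $\Delta p_n \geq 2r$ for $n \geq 4$. The last result was motivated by a much stronger expectation about the iterated differences $\Delta^t p_n$, which are the coefficients of $(1-q)^tF_P(q)$.

\begin{question}[{Stanley and Zanello \cite[Question 15]{SZ2012}}] \label{q:SZ}
Let $P$ be an $r$-differential poset.
\begin{itemize}
\item[(i)] Is $\Delta^r p_n>0$ for all $n \geq 2$?
\item[(ii)] For each $t$, is $\Delta^t p_n>0$ for all sufficiently large $n$?
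\end{itemize}
\end{question}

Both parts hold for $Y$ and for $Z(r)$. Our main theorem answers part (ii) in the negative for every $r$.

\begin{theorem} \label{thm:main}
For every $r \geq 1$ there is an $r$-differential poset with the following property: for each integer $t \geq r+2r^{1/3}$, we have $\Delta^t p_n<0$ for all sufficiently large even $n$.
\end{theorem}

In particular, the third differences of a $1$-differential poset can be negative in half of all ranks. Part (a) of the next theorem shows that the leading term $r$ in Theorem \ref{thm:main} cannot be lowered. Part (b) shows that if the poset may depend on $n$, then for large $r$ the error term disappears, so that the exponent in Question \ref{q:SZ}(i) is exactly the right one.

\begin{theorem} \label{thm:threshold}
Let $r$ and $t$ be positive integers.
\begin{itemize}
\item[(a)] If $t \leq r$, then $\Delta^t p_n>0$ for every $r$-differential poset and all $n \geq 2$.
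\item[(b)] Suppose that $t \geq r+2$, or that $t=r+1$ and $r$ exceeds a certain absolute constant. Then for every sufficiently large $n$ there is an $r$-differential poset with $\Delta^t p_n<0$.
\end{itemize}
\end{theorem}

Theorem \ref{thm:main} rests on the fact that rank functions are very flexible. Put $c_1=1$ and $c_r=\lfloor r^2/4 \rfloor$ for $r \geq 2$.

\begin{theorem} \label{thm:realization}
Let $p_0=1,p_1,p_2,\ldots$ be integers such that, for all $n \geq 1$,
\[
\tfrac{15}{16}\,rp_{n-1}+p_{n-2} \;\leq\; p_n \;\leq\; rp_{n-1}+p_{n-2}
\]
and $p_n \equiv rp_{n-1}+p_{n-2} \pmod{c_r}$. Then $(p_n)$ is the rank function of an $r$-differential poset.
\end{theorem}

The congruence is vacuous for $r \leq 2$. We prove a more precise form of this theorem in Section \ref{sec:trades}. Theorems \ref{thm:main} and \ref{thm:threshold}(b) are proved in Section \ref{sec:negative}. Section \ref{sec:positive} contains the short proof of Theorem \ref{thm:threshold}(a). There we also show that in a poset of subexponential growth, each $\Delta^t p_n$ is positive for almost all $n$ (Theorem \ref{thm:density}).

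\section{Block trades and rank functions} \label{sec:trades}

A graded poset $P_0 \cup \cdots \cup P_{n}$ with $\hat 0$ is \textit{$r$-differential up to rank $n$} if (\ref{eq:DU-UD}) holds on $\Q P_j$ for all $j<n$. Write $C(w)$ for the set of upper covers of $w$, and put $u(w)=|C(w)|$.

Suppose that $P$ is $r$-differential up to rank $n-1$. We describe a new rank $P_n$ by a multiset of nonempty subsets of $P_{n-1}$, called \textit{blocks}, which are the sets of lower covers of the new elements. For $K \subseteq P_{n-1}$, let $J_K$ be the matrix indexed by $P_{n-1}$ with entries $1$ on $K \times K$ and $0$ elsewhere. On $\Q P_{n-1}$, the operator $DU$ is the sum of $J_K$ over all blocks $K$. Hence the extension is $r$-differential up to rank $n$ if and only if
\begin{equation} \label{eq:gram}
\sum_{\text{blocks } K} J_K=\sum_{w \in P_{n-2}} J_{C(w)}+r\sum_{y \in P_{n-1}} J_{\{y\}}.
\end{equation}
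Reflection is the obvious solution of (\ref{eq:gram}), and has $rp_{n-1}+p_{n-2}$ blocks. We obtain other solutions by trading a block $C(w)$, together with some of the new leaves, for a smaller number of blocks.

\begin{lemma} \label{lem:trades}
Each of the following trades preserves the left side of \textup{(\ref{eq:gram})}.
\begin{itemize}
\item[(a)] \textup{(Splitting.)} Let $K=\{z\} \sqcup A \sqcup B$ with $A,B$ nonempty. Remove the block $K$, one leaf over $z$, $|B|$ leaves over each $a \in A$, and $|A|$ leaves over each $b \in B$. Insert the blocks $\{z\} \cup A$ and $\{z\} \cup B$, and the block $\{a,b\}$ for every $a \in A$ and $b \in B$. This uses $2|A||B|+1$ leaves and lowers the number of blocks by $|A||B|$.
\item[(b)] \textup{(Plane trade.)} Let $\ell$ be a prime power with $\ell^2 \geq |K|$, and identify $K$ with a subset of the affine plane $\mathbb{F}_\ell^2$. Remove the block $K$ and $\ell$ leaves over each element of $K$. Insert the block $L \cap K$ for every line $L$ which meets $K$. This lowers the number of blocks by at least $\ell(|K|-\ell-1)$.
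\end{itemize}
\end{lemma}

\begin{proof}
In both trades, two distinct elements of $K$ lie together in exactly one removed block and in exactly one inserted block. In (a), the elements $z$, $a$, and $b$ lie in $2$, $1+|B|$, and $1+|A|$ removed blocks respectively, and in the same numbers of inserted blocks. We remove $2+2|A||B|$ blocks and insert $2+|A||B|$. In (b), every element of $K$ lies in $\ell+1$ blocks of each kind. We remove $1+\ell|K|$ blocks and insert at most $\ell^2+\ell$.
\end{proof}

\begin{remark}
The splitting with $|A|=|B|=1$ is Wagner's crown construction. Lewis \cite{Lewis2007} used it to produce uncountably many $1$-differential posets, and Dai et al.\ \cite{Dai2026b} used it, at most once per rank, to answer a question of Stanley on multichains. Other trades in small ranks appear in \cite[Theorem 9]{SZ2012} and \cite{Dai2026a}, and finite geometries are used to build rank two in \cite[Section 2]{SZ2012}. What we need in addition is that trades can remove a positive proportion of every rank without exhausting the supply of later trades.
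\end{remark}

\begin{prop} \label{prop:supply}
Let $c=c_r$. Let $k_1,k_2,\ldots$ be nonnegative integers, put $k_n=0$ for $n \leq 0$, and define $p_0=1$ and
\[
p_n=rp_{n-1}+p_{n-2}-ck_n \qquad (n \geq 1).
\]
Suppose that for all $n \geq 1$,
\begin{align}
k_n+3k_{n-4} &\leq p_{n-5} &&\text{if } r=1, \label{eq:supply1}\\
k_n+rk_{n-1}+(2c+1)k_{n-2} &\leq rp_{n-3} &&\text{if } r \geq 2. \label{eq:supply2}
\end{align}
Then $(p_n)$ is the rank function of an $r$-differential poset.
\end{prop}

\begin{proof}
Starting from a point, we form each rank $P_n$ by a reflection followed by $k_n$ splittings with $|A||B|=c$. Then $|P_n|=p_n$. We reserve the word \textit{leaf} for those leaves of the reflection which survive the splittings. Thus every element is covered by at most $r$ leaves, and $P_n$ contains exactly
\[
\lambda_n=rp_{n-1}-(2c+1)k_n
\]
leaves. Assuming that the ranks below $n$ have been built, we must find $k_n$ splittings which can be carried out simultaneously.

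Suppose first that $r=1$, so that only blocks of size three are ever split. Let $s \in P_{n-4}$ be a leaf. Since $u(s)=2$, the block $C(s)$ was not split. So $s^* \in P_{n-2}$ is present and has two lower covers, and $u(s^*)=3$. Distinct leaves $s_1,s_2 \in P_{n-4}$ have no common lower cover, and hence no common upper cover. This says that $s_1^*$ and $s_2^*$ have no common lower cover, so $C(s_1^*)$ and $C(s_2^*)$ are disjoint. We have found $\lambda_{n-4}$ disjoint blocks of size three, and splitting one of them uses just the leaf over each of its own elements. By (\ref{eq:supply1}) we have $k_n \leq \lambda_{n-4}$, so there are enough of them.

Now suppose that $r \geq 2$. Let $s \in P_j$ be a leaf, with lower cover $w$. Call $s$ \textit{free} if $C(w)$ was not split when $P_{j+1}$ was formed. In that case no splitting at that step involved $s$, because $w$ is its only lower cover. So $C(s)$ consists of $w^*$ and $r$ leaves. We only ever split blocks $C(s)$ with $s$ free, taking $z=w^*$ and dividing the $r$ leaves into sets $A$ and $B$ of sizes $\lfloor r/2 \rfloor$ and $\lceil r/2 \rceil$.

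Each of the $k_{n-1}$ blocks which were split in forming $P_{n-1}$ contains exactly $r$ leaves of $P_{n-2}$. Hence $P_{n-2}$ has $\lambda_{n-2}-rk_{n-1}$ free leaves, and this is at least $k_n$ by (\ref{eq:supply2}). Choose any $k_n$ of them. An element of one of the sets $A$ or $B$ takes part in only one splitting, which uses at most $\lceil r/2 \rceil$ of the leaves over it. An element $w^* \in P_{n-1}$ gives up one leaf for each chosen leaf covering $w$, and so at most $r$ in all. Therefore the $k_n$ splittings are compatible.
\end{proof}

The following observation helps in checking (\ref{eq:supply1}) and (\ref{eq:supply2}).

\begin{lemma} \label{lem:monotone}
An integer sequence with $p_0=1$ and
\[
\tfrac{9}{10}\,rp_{n-1}+p_{n-2} \leq p_n \leq rp_{n-1}+p_{n-2} \qquad (n \geq 1)
\]
is weakly increasing.
\end{lemma}

\begin{proof}
This is clear for $r \geq 2$. If $r=1$ then $p_1=1$. For $n \geq 2$ we have $p_{n-1} \leq 2p_{n-2}$ by induction, so $p_n-p_{n-1} \geq p_{n-2}-p_{n-1}/10 \geq 0$.
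\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:realization}]
Let $c=c_r$. The integers $k_n=(rp_{n-1}+p_{n-2}-p_n)/c$ satisfy $0 \leq k_n \leq rp_{n-1}/(16c)$, and $(p_n)$ is weakly increasing by Lemma \ref{lem:monotone}.

If $r=1$, then $p_3 \leq 3$, so $k_n=0$ for $n \leq 4$. For $n \geq 5$ we have $p_{n-1} \leq 5p_{n-5}+3p_{n-6} \leq 8p_{n-5}$. Thus $k_n+3k_{n-4} \leq \frac{11}{16}p_{n-5}$.

If $r \geq 2$, then $r^2 \leq 4c+1$, so $k_1=k_2=0$. For $n \geq 3$ we have $p_{n-2} \leq (r+1)p_{n-3}$ and $p_{n-1} \leq (r^2+r+1)p_{n-3}$. The left side of (\ref{eq:supply2}) is therefore at most
\[
\frac{2(r^2+r+1)+2c}{16c} \cdot rp_{n-3} \leq rp_{n-3},
\]
since $r^2+r+1 \leq 7c$ for all $r \geq 2$. In both cases Proposition \ref{prop:supply} applies.
\end{proof}

\section{Oscillation and negative differences} \label{sec:negative}

We first construct a poset whose growth is slowed in every second rank. This gives its rank generating function a pole on the negative real axis, and multiplication by $(1-q)^t$ favors that pole over the one on the positive axis.

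\begin{prop} \label{prop:Q}
For each $m \geq 1$ there is an $m$-differential poset $Q(m)$ with
\[
F_{Q(m)}(q)=\frac{(1+mq-q^2)\,\mathcal{E}(q)}{(1-q^2)^2-\frac{9}{10}m^2q^2},
\]
where $\mathcal{E}$ is an even power series with bounded nonnegative coefficients and constant term $1$.
\end{prop}

\begin{proof}
We apply Proposition \ref{prop:supply} with $r=m$ and $c=c_m$, defining recursively
\[
k_n=0 \quad (n \text{ odd}), \qquad k_n=\left\lfloor \frac{mp_{n-1}}{10c} \right\rfloor \quad (n \text{ even}).
\]
The sequence $(p_n)$ is positive, and is weakly increasing by Lemma \ref{lem:monotone}.

Let $m=1$. The left side of (\ref{eq:supply1}) vanishes if $n$ is odd, and also if $n \leq 6$, since $p_5=8$. For even $n \geq 8$ we have $p_{n-5}=p_{n-6}+p_{n-7} \geq \frac32 p_{n-6}$. Hence $p_{n-1} \leq 5p_{n-5}+3p_{n-6} \leq 7p_{n-5}$, and
\[
k_n+3k_{n-4} \leq \tfrac{1}{10}(p_{n-1}+3p_{n-5}) \leq p_{n-5}.
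\]

Let $m \geq 2$, so that $k_1=k_2=0$. For odd $n \geq 3$, the left side of (\ref{eq:supply2}) is
\[
mk_{n-1} \leq \frac{m^2p_{n-2}}{10c} \leq \frac{m(m+1)}{10c} \cdot mp_{n-3} \leq mp_{n-3}.
\]
For even $n \geq 4$ we have $mp_{n-4} \leq p_{n-3}$, and so
\[
p_{n-1} \leq (m^2+1)p_{n-3}+mp_{n-4} \leq (m^2+2)p_{n-3}.
\]
Since $m^2+3 \leq 8c$, the left side of (\ref{eq:supply2}) is then
\[
k_n+(2c+1)k_{n-2} \leq \frac{m^2+3+2c}{10c} \cdot mp_{n-3} \leq mp_{n-3}.
\]

Thus $(p_n)$ is the rank function of an $m$-differential poset $Q(m)$. For even $n \geq 2$ we have $p_n=\frac{9}{10}mp_{n-1}+p_{n-2}+\epsilon_n$ with $0 \leq \epsilon_n<c$. Put $\mathcal{E}=1+\epsilon_2q^2+\epsilon_4q^4+\cdots$. The even and odd parts $F_0$ and $F_1$ of $F_{Q(m)}$ satisfy
\[
(1-q^2)F_0=\tfrac{9}{10}mqF_1+\mathcal{E}, \qquad (1-q^2)F_1=mqF_0,
\]
and solving these equations gives the formula.
\end{proof}

\begin{ex}
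The rank function of $Q(1)$ begins
\[
1,\ 1,\ 2,\ 3,\ 5,\ 8,\ 13,\ 21,\ 32,\ 53,\ 80,\ 133,\ 200,\ 333,\ 500,\ \ldots
\]
Its third differences at $n=10,12,14$ are $-4,-12,-32$.
\end{ex}

For large $r$, the poset $Q(r)$ itself only works once $t-r$ is of order $r$. To do better we use a much smaller $m$ and make up the rest of $r$ with copies of $Y$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $m=\lceil r^{1/3} \rceil$ and $P=Q(m) \times Y^{r-m}$, and fix $t \geq r+2r^{1/3}$. Put $\beta=3/\sqrt{10}$, and let $\rho \in (0,1)$ be the solution of
\begin{equation} \label{eq:rho}
1-\rho^2=\beta m\rho.
\end{equation}
The denominator in Proposition \ref{prop:Q} factors as $(1-q^2/\rho^2)(1-\rho^2q^2)$. Therefore $(1-q)^tF_P(q)=N(q)/(1-q^2/\rho^2)$, where
\[
N(q)=\frac{(1+mq-q^2)\,\mathcal{E}(q)\,\Phi(q)}{1-\rho^2q^2},
\qquad
\Phi(q)=(1-q)^t\prod_{k \geq 1}(1-q^k)^{-(r-m)}.
\]
The function $N$ is analytic in the unit disc. Comparing coefficients, we find that as $n \to \infty$ through even values,
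\[
\rho^n\Delta^tp_n \longrightarrow \frac{N(\rho)+N(-\rho)}{2}
=\frac{m\rho\,\mathcal{E}(\rho)}{2(1-\rho^4)}\Big((1+\beta)\Phi(\rho)-(1-\beta)\Phi(-\rho)\Big).
\]
Here we used (\ref{eq:rho}) and the evenness of $\mathcal{E}$. We have $\mathcal{E}(\rho)>0$ and
\[
\frac{1+\beta}{1-\beta}=19+6\sqrt{10}<e^{3.64}.
\]
So it suffices to prove that $\log(\Phi(-\rho)/\Phi(\rho)) \geq 3.64$.

Let $L(x)=\log\frac{1+x}{1-x}$. This function is convex on $[0,1)$ and vanishes at $0$, so $L(\rho^k) \leq \rho^{k-1}L(\rho)$. Hence
\[
\log\frac{\Phi(-\rho)}{\Phi(\rho)}=tL(\rho)-(r-m)\sum_{k \text{ odd}}L(\rho^k) \geq L(\rho)\left(t-\frac{r-m}{1-\rho^2}\right).
\]
It remains to check that
\begin{equation} \label{eq:numerical}
\frac{r-m}{1-\rho^2}+\frac{3.64}{L(\rho)} \leq r+2r^{1/3}.
\end{equation}

If $r=1$, then $\rho=\sqrt{2/5}$ and $L(\rho)>\log 4$, so the left side of (\ref{eq:numerical}) is less than $3$.

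Now let $r \geq 2$. We have $L(\rho) \geq 2\rho$, and (\ref{eq:rho}) gives $1/\rho=\beta m+\rho$ and $1/(1-\rho^2)=1+\rho/(\beta m)$. Since $1.82\beta<1.73$, the left side of (\ref{eq:numerical}) is at most $r+h_m(r)$, where
\[
h_m(r)=0.73m+1.82\rho+\frac{(r-m)\rho}{\beta m}.
\]
For fixed $m$, the function $h_m(r)$ is affine in $r$, while $2r^{1/3}$ is concave. So it is enough to check $h_m(r) \leq 2r^{1/3}$ at the ends of an interval containing all the relevant $r$.

If $m=2$, then $2 \leq r \leq 8$ and $\rho<0.43$. This gives $h_2(2)<2.3<2 \cdot 2^{1/3}$ and $h_2(8)<3.7<4$.

If $m \geq 3$, then $(m-1)^3 \leq r \leq m^3$, and $\rho<1/(\beta m)$ gives
\[
h_m(r) \leq 0.73m+\frac{0.81}{m}+\frac{10r}{9m^2} \leq 0.73m+0.27+\frac{10r}{9m^2}.
\]
Thus $h_m(m^3) \leq 1.85m+0.27 \leq 2m$. Since $(m-1)^3 \leq m^2(m-2)$, we also have $h_m((m-1)^3) \leq 1.85m-1.95 \leq 2(m-1)$. This proves (\ref{eq:numerical}).
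\end{proof}

To make a single difference negative we can afford a much larger disturbance. We let a poset grow slowly and then reflect it twice. When $t=r+1$, the second reflection must be thinned by plane trades, and for this we need to know that most degrees are close to their mean. Let $\ph=(1+\sqrt5)/2$.

\begin{lemma} \label{lem:typical}
Let $R=Z(1) \times Y^{r-1}$. Call $y \in R$ \emph{typical} if $2.5r \leq u(y) \leq 2.7r$ and $u(w) \leq 2.7r$ for all $w \lessdot y$. If $r$ is sufficiently large, then for all sufficiently large $N$ at least nine tenths of the elements of $R_N$ are typical.
\end{lemma}

\begin{proof}
Let $(z,\mu_1,\ldots,\mu_{r-1})$ be a uniformly random element of $R_N$. Its number of upper covers is $u(z)+\sum_i u(\mu_i)$. Let $f_j=|Z(1)_j|$. From $F_R=F_Y^{r-1}/(1-q-q^2)$ we get
\begin{equation} \label{eq:R-growth}
|R_N| \sim F_Y(1/\ph)^{r-1}f_N, \qquad f_{N+1}/f_N \to \ph.
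\end{equation}
Hence, as $N \to \infty$, the law of $(\mu_1,\ldots,\mu_{r-1})$ converges pointwise, and so in total variation, to that of independent partitions with weights proportional to $\ph^{-|\mu|}$. Such a partition has a part equal to $k$ with probability $\ph^{-k}$. Since $u(\mu)$ is one more than the number of distinct parts of $\mu$, its mean is $\sum_{k \geq 0}\ph^{-k}=2.618\ldots$. By the weak law of large numbers, if $r$ is large and then $N$ is large, we have
\begin{equation} \label{eq:LLN}
2.5r \leq \sum_i u(\mu_i) \leq 2.65r
\end{equation}
with probability at least $0.95$.

Call $x \in Z(1)$ \textit{heavy} if $u(x)>r/25$. By \cite[Lemma 11]{SZ2012}, every $1$-differential poset satisfies $\sum_{x \in P_j}u(x)^2 \leq \sum_{i \leq j}(j-i+2)p_i$. For $Z(1)$ this is $O(f_j)$. So the sum of $u(x)$ over the heavy $x$ of rank $j$ is $O(f_j/r)$, uniformly in $j$. Given the $\mu_i$, the element $z$ is uniform in its rank. It is therefore heavy, or covers a heavy element, with probability $O(1/r)$.

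Suppose that neither happens and that (\ref{eq:LLN}) holds. Removing a cell from $\mu_i$ changes $u(\mu_i)$ by at most one. So our element and its lower covers each have at most $2.69r+1$ upper covers, and the element is typical if $r \geq 100$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}\textup{(b)}]
It is enough to build the poset up to rank $n$, since it can then be continued by reflection.

Suppose that $t \geq r+2$. Take $Y^r$ up to rank $n-2$ and reflect twice. By (\ref{eq:HR}), as $n \to \infty$ the ratio $p_{n-j}/p_{n-2}$ tends to $1+r(r+1)$ for $j=0$, to $1+r$ for $j=1$, and to $1$ for each fixed $j \geq 2$. Hence
\[
\Delta^tp_n/p_{n-2} \longrightarrow r(r+1)-tr<0.
\]

Now let $t=r+1$ with $r$ large, and put $N=n-2$. Let $R$ be as in Lemma \ref{lem:typical}, and write $a_j=|R_j|$. Take $R$ up to rank $N$ and reflect twice. Then apply plane trades in rank $N+2$, lowering its size by some amount $S$. Thus
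\[
p_{N+1}=ra_N+a_{N-1}, \qquad p_{N+2}=rp_{N+1}+a_N-S,
\]
and
\begin{align*}
\Delta^{r+1}p_{N+2}&=\Delta^{r+1}a_{N+2}+(p_{N+2}-a_{N+2})-(r+1)(p_{N+1}-a_{N+1})\\
&=\Delta^{r+1}a_{N+2}-a_{N+2}+(r+1)a_{N+1}-(r-1)a_N-a_{N-1}-S.
\end{align*}
By (\ref{eq:R-growth}) we have $a_{j+1}/a_j \to \ph$, so as $N \to \infty$,
\[
\frac{\Delta^{r+1}p_{N+2}+S}{a_N} \longrightarrow \ph^{-2r}+\frac{r-1}{\ph}<0.62r.
\]
It therefore suffices to achieve $S \geq 0.62\,ra_N$.

Let $\ell$ be the power of $2$ with $2\sqrt r \leq \ell<4\sqrt r$. For $y \in P_N=R_N$, the block $C(y) \subseteq P_{N+1}$ consists of $r$ leaves and the elements $w^*$ with $w \lessdot y$. Its size $u(y)$ is the same as in $R$, and is at most $\ell^2$ if $y$ is typical. Each leaf of $P_{N+1}$ lies in only one such block, and $\ell \leq r$. So we may apply Lemma \ref{lem:trades}(b) to $C(y)$ for all $y$ in a set $T$ of typical elements, provided that no $w \in P_{N-1}$ is covered by more than $r/\ell$ elements of $T$.

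Select each typical $y \in P_N$ independently with probability $1/(3\ell)$. Call $w \in P_{N-1}$ \textit{overloaded} if it is covered by more than $r/\ell$ selected elements. Let $T$ consist of the selected elements which cover no overloaded element; this set has the required property.

Condition on a typical element $y$ being selected, and let $w \lessdot y$. The number of other selected elements covering $w$ is binomial with mean at most $0.9r/\ell$. Since $r/\ell>\sqrt r/4$, Chernoff's bound shows that $w$ is overloaded with probability at most $e^{-\gamma\sqrt r}$, for an absolute constant $\gamma>0$ and all large $r$. As $y$ has fewer than $2r$ lower covers, Lemma \ref{lem:typical} gives
\[
\E|T| \geq \frac{0.9\,a_N}{3\ell}\left(1-2re^{-\gamma\sqrt r}\right).
\]
For an outcome in which $|T|$ is at least its mean,
\[
S \geq \ell(2.5r-\ell-1)|T| \geq 0.3\left(2.5r-4\sqrt r-1\right)\left(1-2re^{-\gamma\sqrt r}\right)a_N.
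\]
The coefficient of $a_N$ is asymptotic to $0.75r$, and so exceeds $0.62r$ when $r$ is large.
\end{proof}

\section{Projections and positive differences} \label{sec:positive}

We finish with the limits on such constructions. Give $\Q P$ the inner product in which $P$ is orthonormal, so that $U$ and $D$ are adjoint, and let $\one_n=\sum_{x \in P_n}x$. Let $v_n$ be the orthogonal projection of $\one_n$ onto $V_n=\ker D \cap \Q P_n$, and put $g_n=\langle v_n,v_n \rangle$. (The complementary projection, onto $\im U$, is the one studied in \cite{GV2020}.) The next lemma expands $\one_n$ in Stanley's eigenspaces of $UD$ \cite[Section 4]{Stanley1988}. Keeping only the term $g_0=1$ is essentially the Cauchy--Schwarz argument of \cite{SZ2012}.

\begin{lemma} \label{lem:factor}
For any $r$-differential poset, $F_P(q)=\Theta(q)\sum_n g_nq^n$, where
\[
\Theta(q)=(1-q^2)^{-1/2}\exp\left(\frac{rq}{1-q}\right).
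\]
\end{lemma}

\begin{proof}
For $v \in \ker D$, the relation (\ref{eq:DU-UD}) gives $DU^jv=jrU^{j-1}v$. Since $\Q P_n=V_n \oplus U\Q P_{n-1}$, it follows that $\Q P_n$ is the orthogonal direct sum of the spaces $U^jV_{n-j}$, and that $U^j$ multiplies inner products on $V_{n-j}$ by $r^jj!$.

Counting covers gives $D\one_{n+1}=r\one_n+U\one_{n-1}$. By induction on $j$, for $v \in V_{n-j}$ we then have $\langle \one_n,U^jv \rangle=\alpha_j\langle v_{n-j},v \rangle$, where $\alpha_0=1$ and $\alpha_{j+1}=r\alpha_j+jr\alpha_{j-1}$. So the component of $\one_n$ in $U^jV_{n-j}$ is $\alpha_jU^jv_{n-j}/(r^jj!)$, and
\[
p_n=\langle \one_n,\one_n \rangle=\sum_{j=0}^n\frac{\alpha_j^2}{r^jj!}\,g_{n-j}.
\]
The $\alpha_j$ are the moments of a Gaussian variable $X$ with mean $r$ and variance $r$. If $X'$ is an independent copy of $X$, then for $|q|<1$,
\[
\sum_{j \geq 0}\frac{\alpha_j^2}{r^jj!}\,q^j=\E\, e^{qXX'/r}=\E\, e^{qX+q^2X^2/(2r)}=\Theta(q),
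\]
which is a case of Mehler's formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}\textup{(a)}]
We have
\[
(1-q)^t\Theta(q)=(1-q^2)^{-1/2}\exp\Big(\sum_{k \geq 1}(r-t/k)q^k\Big).
\]
For $t \leq r$, the numbers $r-t/k$ are nonnegative, and are positive for $k \geq 2$. So the coefficients of this series are nonnegative, and are positive in degrees $n \geq 2$. Since $g_0=1$ and all $g_n \geq 0$, the result follows from Lemma \ref{lem:factor}.
\end{proof}

\begin{theorem} \label{thm:density}
For all $r,t \geq 1$ there is a constant $M$ such that, for every $r$-differential poset and every $N \geq 0$,
\[
\#\{0 \leq n \leq N : \Delta^tp_n \leq 0\} \leq M(1+\log_2p_N).
\]
In particular, if $\log p_n=o(n)$, then $\Delta^tp_n>0$ for a set of $n$ of density one.
\end{theorem}

\begin{proof}
Let $G_n=g_0+\cdots+g_n$, a weakly increasing sequence with $G_0=1$. The series $(1-q)\Theta$ has nonnegative coefficients and constant term $1$, so $G_n \leq p_n$. By Lemma \ref{lem:factor}, $\Delta^tp_n=\sum_{j \leq n}\omega_jG_{n-j}$, where
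\[
\sum_j\omega_jq^j=(1-q)^{t+1}\Theta(q)=e^{-r}\sum_{i \geq 0}\frac{r^i}{i!}\,\frac{(1-q)^{t+1-i}}{\sqrt{1-q^2}}.
\]
The terms with $i \leq t$ have bounded coefficients. All other terms have nonnegative coefficients, and those of the term $i=t+3$ tend to infinity. Hence $\omega_j \to \infty$.

Let $\nu$ be the sum of $|\omega_j|$ over the finitely many negative $\omega_j$, and choose $M \geq 1$ with $\omega_M>2\nu$. For $n \geq M$ we have $\Delta^tp_n \geq \omega_MG_{n-M}-\nu G_n$, which is positive unless $G_n>2G_{n-M}$. In each residue class modulo $M$, this doubling occurs for at most $\log_2G_N \leq \log_2 p_N$ values $n \leq N$.
\end{proof}

\begin{remark}
Let $T(r)$ be the largest $t$ such that $\Delta^tp_n$ is eventually positive in each individual $r$-differential poset. We have shown that
\[
r \leq T(r)<r+2r^{1/3},
\]
but we have not determined $T(r)$ exactly; for instance, $T(1)$ is either $1$ or $2$. The constructions in Theorem \ref{thm:threshold}(b) start from a slowly growing poset, and we do not know how to return to slow growth in order to repeat them. The case $t=r+1$ of that theorem also remains open for small $r$.
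\end{remark}

By Theorem \ref{thm:density}, any poset as in Theorem \ref{thm:main} must grow exponentially. This suggests the following replacement for Question \ref{q:SZ}(ii).

\begin{conj}
If $P$ is a differential poset with $\log p_n=o(n)$, then for each $t$ we have $\Delta^tp_n>0$ for all sufficiently large $n$.
\end{conj}

\end{document}
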